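\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbf A}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Gm}{\mathbf{G}_\mathrm{m}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Res}{\mathrm{Res}}
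\newcommand{\Nm}{\mathrm{N}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ord}{\mathrm{ord}}

\title[Generic polynomials for metacyclic groups]{Generic polynomials for metacyclic groups over the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which metacyclic $2$-groups have a generic polynomial over the rational numbers: they are the groups of exponent at most $4$, the dihedral and semidihedral groups, and the modular group of order $16$. For all the others, Noether's problem has a negative answer. We deduce a complete answer for every semi-direct product of two cyclic groups. The new negative cases follow from an obstruction that applies to all finite groups: if $G$ has a generic polynomial over $\Q$, then every element of order $2$ of its abelianisation is a product of images of rational elements of $G$.
\end{abstract}

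\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $V$ be a faithful $\Q$-representation of $G$. A polynomial over $\Q(t_1,\dots,t_n)$ with Galois group $G$ is \emph{generic} if every Galois extension with group $G$ of every field of characteristic $0$ is the splitting field of one of its specialisations. Such a polynomial exists when Noether's problem has a positive answer, that is, when $\Q(V)^G$ is purely transcendental over $\Q$. By work of Saltman and DeMeyer, it exists exactly when $\Q(V)^G$ is \emph{retract rational}; see \cite{saltman82}, \cite{saltman84} and \cite[Chapter 5]{JLY}.

Saltman \cite{saltman82} showed that an abelian group has a generic polynomial over $\Q$ if and only if it has no element of order $8$. The obstruction is Wang's counterexample to Grunwald's theorem, and Sonn \cite{sonn} observed that it applies to every group with a quotient isomorphic to $\Z/8$. The next case is that of \emph{metacyclic} groups, the extensions of a cyclic group by a cyclic group. For metacyclic $p$-groups, Kang \cite{kangmetacyclic} gave a positive answer to Noether's problem over fields with enough roots of unity. This assumption was weakened by Hu and Kang \cite{hukang} and by Kang, Michailov and Zhou \cite{KMZ}. The latter authors point out that over $\Q$ a good criterion is lacking already in order $32$.

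Over $\Q$, the $2$-groups of order at most $16$ are understood. Black \cite{black} constructed generic extensions for the dihedral group of order $16$. Chu, Hu and Kang \cite{CHK} and Kang \cite{kang16} proved rationality for all non-abelian groups of order $8$ or $16$ other than the generalised quaternion group $Q_{16}$. For that group, Serre \cite[Theorem 34.7]{GMS} had obtained a negative answer from an unramified cohomology class of degree three. Lagarde \cite{lagarde} recently extended Serre's result to $Q_{2^n}$ for all $n\ge4$.

\subsection{Main results}
In this paper we settle the existence of generic polynomials over $\Q$ for all metacyclic $2$-groups and for all split metacyclic groups. We first state the classification, and then the general obstruction on which it rests.

\subsubsection{The classification}
Let $m\ge 8$ be a power of $2$. The group $\Z/m\rtimes\Z/2$ is \emph{dihedral} if $\Z/2$ acts by $-1$, \emph{semidihedral} if it acts by $m/2-1$, and \emph{modular} if it acts by $m/2+1$. In the last case it is denoted by $M_{2m}$.

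\begin{thm}[Theorem \ref{twogroups}]\label{introtwo}
A metacyclic $2$-group has a generic polynomial over $\Q$ if and only if it has exponent at most $4$, or is dihedral, or is semidihedral, or is isomorphic to $M_{16}$.
\end{thm}

Noether's problem over $\Q$ therefore has a negative answer for every other metacyclic $2$-group. The smallest of these that are not covered by the theorems of Sonn, Serre and Lagarde have order $32$. For semi-direct products of arbitrary order, the answer is as follows.

\begin{thm}[Corollary \ref{split}]
Let $G=\Z/m\rtimes\Z/n$, where a generator of $\Z/n$ acts by multiplication by $u$, and let $2^r$ be the largest power of $2$ dividing $m$. Then $G$ has a generic polynomial over $\Q$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] neither $m$ nor $n$ is divisible by $8$;
\item[(ii)] $r\ge3$, $n\equiv 2 \bmod 4$ and $u\equiv-1\bmod 2^{r-1}$;
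\item[(iii)] $r=3$, $n\equiv 2\bmod 4$ and $u\equiv 5\bmod 8$.
\end{enumerate}
\end{thm}

More generally, a metacyclic group can only have a generic polynomial if its $2$-Sylow subgroups are in the list of Theorem \ref{introtwo}. We prove the converse when the extension splits at the odd primes (Theorem \ref{general}), and leave it open otherwise. For the dihedral and semidihedral groups of order at least $32$, we prove retract rationality and make no claim about rationality.

\subsubsection{A general obstruction}
An element $g$ of a finite group $G$ is \emph{rational} if it is conjugate to $g^u$ for every integer $u$ prime to its order. Such an element is conjugate to its inverse, so its image in the abelianisation $G^\ab$ lies in the $2$-torsion subgroup $G^\ab[2]$.

\begin{thm}[Theorem \ref{obstruction}]
If a finite group $G$ has a generic polynomial over $\Q$, then $G^\ab[2]$ is generated by the images of the rational elements of $G$.
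\end{thm}

Let $X$ be a smooth projective model of $\Q(V)^G$. The proof uses the Galois module $\Pic(\Xb)$, a birational invariant that goes back to Manin, Voskresenski\u\i, Colliot-Th\'el\`ene and Sansuc \cite[\S2.A]{CTS}. The group $\mathrm H^1(\Q,\Pic(\Xb))$ is the algebraic part of the unramified Brauer group modulo constants, and it was studied in this setting by Harari \cite{harari} and Demarche \cite{demarche}. Our obstruction lies instead in the first cohomology group of the dual of $\Pic(\Xb)$.

\subsection{Notation and conventions}
We let $\Qb$ be the algebraic closure of $\Q$ in $\C$ and put $\Gamma:=\Gal(\Qb/\Q)$. We write $\zeta_m:=e^{2\pi i/m}$ and $U_m:=(\Z/m)^*$. For $u\in U_m$, we denote by $\sigma_u$ the automorphism $\zeta_m\mapsto\zeta_m^u$ of $\Q(\zeta_m)$, and by $[u]$ the corresponding element of the group ring $\Z[U_m]$. If $X$ is a $\Q$-variety, then $\Xb$ is its base change to $\Qb$. The group $G^\ab$ is written additively, and $\bar g$ denotes the image in it of $g\in G$.

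If $\pi$ is a finite group, a \emph{$\pi$-lattice} is a $\Z[\pi]$-module that is free of finite rank over $\Z$. It is a \emph{permutation lattice} if it has a basis permuted by $\pi$. If $\pi$ acts on a field $K$, not necessarily faithfully, and $M$ is a $\pi$-lattice, then $K(M)$ denotes the fraction field of the group algebra $K[M]$, with the diagonal action of $\pi$.

\section{Preliminaries}

The results of this section are standard; see \cite{lenstra}, \cite{saltman82} and \cite{saltman84}. We include the short proofs in the form we need.

\subsection{Retract rational fields}
An integral $\Q$-variety $X$ is \emph{retract rational} if there are a dense open subset $U\subset X$, an open subset $W$ of an affine space and morphisms $U\to W\to U$ whose composite is the identity. One can replace $U$ by any dense open subset of it, after shrinking $W$. The property thus depends only on the field $\Q(X)$, and it passes to purely transcendental extensions.

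\begin{lem}\label{dense}
Let $F$ be a finitely generated field over $\Q$, and let $F'$ be the function field of a unirational $F$-variety, for instance of an $F$-torus. If $F'$ is retract rational over $\Q$, then so is $F$.
\end{lem}

\begin{proof}
Choose a dominant morphism $X'\to X$ of integral $\Q$-varieties inducing $F\subset F'$. After shrinking $X'$, its identity factors as $X'\to W\to X'$ with $W$ open in an affine space. The generic fibre of $X'\to X$ is unirational over the infinite field $F$, so it has an $F$-point. This point spreads out to a section $U\to X'$ over a dense open subset $U\subset X$. The composite $U\to X'\to W\to X'\to X$ is the inclusion, and it remains to replace $W$ by the inverse image of $U$.
\end{proof}

Let a finite group $\pi$ act faithfully on a field $L$ and semilinearly on a finite-dimensional $L$-vector space $W$. By Galois descent, $W$ has a basis of invariant vectors, so $L(W)^\pi$ is purely transcendental over $L^\pi$. This is the \emph{no-name lemma}. Together with Lemma \ref{dense}, it shows that the retract rationality of $\Q(V)^G$ does not depend on the faithful representation $V$. When it holds, we say that $G$ is \emph{retract rational}. As recalled above, this is equivalent to the existence of a generic polynomial for $G$ over $\Q$.

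\begin{lem}\label{lattices}
Let a finite group $\pi$ act on a field $K$, and let $M$ be a $\pi$-lattice such that $\pi$ acts faithfully on $K(M)$.
\begin{enumerate}
\item[(i)] If $0\to M\to N\to S\to0$ is exact and $S$ is a permutation lattice, then $K(N)^\pi$ is purely transcendental over $K(M)^\pi$.
\item[(ii)] For any $\pi$-lattice $M'$, the field $K(M\oplus M')^\pi$ is the function field of a torus over $K(M)^\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), lift a permuted basis of $S$ to $N$. The resulting monomials are algebraically independent generators of $K(N)$ over $K(M)$. Their $K(M)$-span is $\pi$-stable, so the no-name lemma applies. For (ii), take the torus split by $K(M)$ with character lattice $M'$.
\end{proof}

\subsection{The cyclotomic representation}\label{cyclotomic}
Let $m\ge3$, and let $W_m$ be the field $\Q(\zeta_m)$ regarded as a $\Q$-vector space. It is a faithful representation of $\Z/m\rtimes U_m$: the standard generator $a$ of $\Z/m$ acts by multiplication by $\zeta_m$, and $u\in U_m$ acts by $\sigma_u$.

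The linear forms $x_v:=\sigma_v\colon W_m\to\Q(\zeta_m)$, for $v\in U_m$, are coordinates on $W_m$ over $\Q(\zeta_m)$. The commuting actions of $\Z/m\rtimes U_m$ and of $\Gal(\Q(\zeta_m)/\Q)$ on them are
\begin{equation}\label{actions}
a\cdot x_v=\zeta_m^{-v}x_v,\qquad u\cdot x_v=x_{u^{-1}v},\qquad \sigma_u(x_v)=x_{uv}.
\end{equation}
Identify the Laurent monomials in the $x_v$ with $\Z[U_m]$. The subfield of $\Q(\zeta_m)(W_m)$ fixed by $a$ is then $\Q(\zeta_m)(\Lambda_m)$, where
\[\Lambda_m:=\Ker\big(\Z[U_m]\to\Z/m,\ [v]\mapsto v\big).\]

\subsection{Semi-direct products}

\begin{prop}\label{semidirect}
Let $G=N\rtimes H$ be a finite group.
\begin{enumerate}
\item[(i)] If $G$ is retract rational, then so is $H$.
\item[(ii)] If $H$ is retract rational and $N$ is cyclic of odd order, then $G$ is retract rational.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be a faithful representation of $H$, regarded as a representation of $G$.

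(i) Let $W$ be a faithful representation of $G$. We have $\Q(V)^H\subset\Q(V\oplus W)^G\subset\Q(V\oplus W)^H$, and the last field is purely transcendental over the first. The middle field is thus unirational over the first, and Lemma \ref{dense} applies.

(ii) The Sylow subgroups of $N$ are normal in $G$. By induction we may therefore assume that $N=\Z/q$, where $q>1$ is a power of an odd prime $p$.

We first check that $\Lambda_q$ is a projective $\Z[U_q]$-module. The $p$-Sylow subgroup $S$ of $U_q$ is cyclic, generated by $1+p$. Its invariants in $\Z/q$ are the multiples of $q/p$, and its norm element acts by $\sum_{0\le j<q/p}(1+pj)\equiv q/p \bmod q$. So $\widehat{\mathrm H}^0(S,\Z/q)=0$. The Herbrand quotient of a finite module is $1$, so $\mathrm H^1(S,\Z/q)=0$ too. Hence $\Z/q$ is a cohomologically trivial $U_q$-module. The lattice $\Lambda_q$ is then cohomologically trivial, and therefore projective \cite[Chapter IX, \S\S4--5]{serre}. Choose $M'$ such that $\Lambda_q\oplus M'$ is free.

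The action of $H$ on $N$ gives a homomorphism $G\to\Z/q\rtimes U_q$, and $V\oplus W_q$ is a faithful representation of $G$. The group $\pi:=\Gal(\Q(\zeta_q)/\Q)\times H$ acts faithfully on $L:=\Q(\zeta_q)(V)$. By \S\ref{cyclotomic}, we have $\Q(V\oplus W_q)^G=L(\Lambda_q)^\pi$, where $\pi$ acts on $\Lambda_q$ through a homomorphism $\pi\to U_q$. By Lemma \ref{lattices}, the field $L(\Lambda_q\oplus M')^\pi$ is purely transcendental over $L^\pi=\Q(V)^H$, and it is the function field of a torus over $L(\Lambda_q)^\pi$. We conclude by Lemma \ref{dense}.
\end{proof}

\section{An obstruction from rational elements}

\subsection{Statement of the theorem}

\begin{thm}\label{obstruction}
Let $G$ be a retract rational finite group. Then $G^\ab[2]$ is generated by the images of the rational elements of $G$.
\end{thm}

Throughout this section, $V$ is the direct sum of two copies of a non-zero faithful $\Q$-representation of $G$. The open subset $V^\circ\subset V$ on which $G$ acts freely then has a complement of codimension at least $2$. We let $X$ be a smooth projective compactification of $X^\circ:=V^\circ/G$. A prime divisor of $\Xb$ is \emph{interior} if it meets $X^\circ_{\Qb}$. We denote by $\mathcal B$ the finite $\Gamma$-set of the other prime divisors.

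\subsection{Lifting homomorphisms on the Picard group}
The next lemma is the familiar fact that the geometric Picard group of a retract rational variety is a direct summand of a permutation module. We recall its proof by decomposition of the diagonal, which is due to Merkurjev.

\begin{lem}\label{lifting}
If $X$ is retract rational, then every $\Gamma$-invariant homomorphism $\theta\colon\Pic(\Xb)\to\Q/\Z$ lifts to a $\Gamma$-invariant homomorphism $\ell\colon\Pic(\Xb)\to\Q$.
\end{lem}

\begin{proof}
As $X$ is retract rational, it has a rational point $o$, and $\deg\colon\CH_0(X_F)\to\Z$ is an isomorphism for every field $F\supset\Q$ \cite[Theorem 2.11 and Proposition 2.15]{merkurjev}. Take $F=\Q(X)$ and put $n:=\dim X$. We obtain an equality $[\Delta_X]=[o\times X]+[Z]$ in $\CH_n(X\times X)$, where $Z$ is a cycle on $X\times Y$ for some closed subset $Y\subsetneq X$. For $\mathcal L\in\Pic(\Xb)$, set
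\[s(\mathcal L):=\mathrm{pr}_{2*}\big(c_1(\mathrm{pr}_1^*\mathcal L)\cap Z_{\Qb}\big)\in\CH_{n-1}(\overline Y).\]
The group $\CH_{n-1}(\overline Y)$ is free on the components of $\overline Y$ of dimension $n-1$, so it is a subgroup of $\Div(\Xb)$. Since $\mathrm{pr}_1^*\mathcal L$ is trivial on $o\times\Xb$, the divisor $s(\mathcal L)$ has class $\mathcal L$. Thus $s$ is an additive $\Gamma$-equivariant section of $\Div(\Xb)\to\Pic(\Xb)$.

On each $\Gamma$-orbit of prime divisors, $\theta$ takes a single value. Lifting these values to $\Q$ defines an invariant homomorphism $\Div(\Xb)\to\Q$. Its composite with $s$ is the required lift.
\end{proof}

\subsection{Inertia along divisors}
A \emph{semi-invariant} of weight $\psi\in\Hom(G,\Qb^*)$ is a function $f\in\Qb(V)^*$ such that $g\cdot f=\psi(g)f$ for all $g\in G$. By the normal basis theorem, every $\psi$ occurs as a weight. For a prime divisor $D$ of $\Xb$, we put $v_D(f):=\ord_D(f^{|G|})/|G|\in\Q$.

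Choose a valuation $w$ of $\Qb(V)$ above $\ord_D$, with ramification index $e$ and uniformiser $t$. Its inertia group contains a unique element $g_D$ such that $(g_D\cdot t)/t$ has residue $\zeta_e$. The conjugacy class of $g_D$ in $G$ depends only on $D$. Part (ii) of the following lemma is Fried's branch cycle argument \cite{fried}.

\begin{lem}\label{inertia}
Let $D$ be a prime divisor of $\Xb$.
\begin{enumerate}
\item[(i)] If $f$ is a semi-invariant of weight $\psi$, then $\psi(g_D)=\exp(2\pi i\,v_D(f))$.
\item[(ii)] If $\sigma\in\Gamma$ raises $\zeta_{|G|}$ to the power $u$, then $g_{\sigma D}^{\,u}$ is conjugate to $g_D$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $f$ is the product of $t^{e v_D(f)}$ and a unit, and $g_D$ acts trivially on the residue field of $w$. This gives (i). The action of $\sigma$ on $\Qb(V)$ commutes with that of $G$. So the valuation $\sigma w$ above $\ord_{\sigma D}$ has the same inertia group as $w$, and $(g_D\cdot\sigma t)/\sigma t$ has residue $\zeta_e^u$ at $\sigma w$. This gives (ii).
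\end{proof}

\begin{prop}\label{orbits}
Assume that $X$ is retract rational, and let $x\in G^\ab[2]$. There are integers $n_D$, for $D\in\mathcal B$, which are constant on $\Gamma$-orbits and satisfy $x=\sum_{D\in\mathcal B}n_D\,\bar g_D$.
\end{prop}

\begin{proof}
Let $D$ be an interior prime divisor. The closure in $V_{\Qb}$ of its inverse image is a $G$-stable hypersurface, so a reduced equation $f_D$ of it is a semi-invariant. Let $\lambda(D)$ be the weight of $f_D$. Put $\lambda(D):=1$ for $D\in\mathcal B$. This defines a $\Gamma$-equivariant homomorphism $\lambda\colon\Div(\Xb)\to\Hom(G,\Qb^*)$.

Let $f$ be a semi-invariant of weight $\psi$. The map $V^\circ\to X^\circ$ is \'etale, and $V\setminus V^\circ$ contains no divisor. Hence $v_D(f)$ is an integer for interior $D$, and $f$ is a constant multiple of the product of the $f_D^{v_D(f)}$ over these $D$. Therefore
\begin{equation}\label{weight}
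\psi=\prod_{D\text{ interior}}\lambda(D)^{v_D(f)}.
\end{equation}
The case $\psi=1$ shows that $\lambda$ factors through $\Pic(\Xb)$.

Define $\theta\colon\Pic(\Xb)\to\Q/\Z$ by $\exp(2\pi i\,\theta(D))=\lambda(D)(x)$. Since $2x=0$, the right-hand side is $\pm1$, so $\theta$ is $\Gamma$-invariant. Let $\ell$ be a lift given by Lemma \ref{lifting}. For $D\in\mathcal B$ we have $\theta(D)=0$, so $n_D:=\ell(D)$ is an integer, and it depends only on the orbit of $D$.

For $f$ as above, applying $\ell$ to the divisor of $f^{|G|}$ gives $\sum_Dv_D(f)\ell(D)=0$. We exponentiate this relation, using \eqref{weight} for the interior divisors and Lemma \ref{inertia}, (i) for the others:
\[\psi(x)\prod_{D\in\mathcal B}\psi(g_D)^{n_D}=1.\]
This holds for every character $\psi$ of $G$, and $x=-x$. The assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{obstruction}}
Let $\chi\colon\Gamma\to\Z_2^*$ be the $2$-adic cyclotomic character, which is surjective. Let $h_D$ be the $2$-primary part of $g_D$. Project the identity of Proposition \ref{orbits} to the $2$-primary part of $G^\ab$. We find that every $x\in G^\ab[2]$ is an integral linear combination of orbit sums
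\[S_D:=\sum_{\sigma\in\Gamma/\Gamma_D}\bar h_{\sigma D}=\sum_{\sigma\in\Gamma/\Gamma_D}\chi(\sigma)^{-1}\,\bar h_D.\]
Here $\Gamma_D$ is the stabiliser of $D\in\mathcal B$, and the second equality comes from Lemma \ref{inertia}, (ii). Each $S_D$ is a multiple of $\bar h_D$. It is therefore enough to show that $S_D=0$ when $h_D$ is not rational.

By Lemma \ref{inertia}, (ii), the element $h_D$ is conjugate to $h_D^u$ for all $u\in\chi(\Gamma_D)$. If it is not rational, then $\chi(\Gamma_D)$ is a proper open subgroup of the pro-$2$-group $\Z_2^*$, so it lies in an open subgroup $N$ of index $2$. Let $y$ be the part of the sum $S_D$ indexed by $\chi^{-1}(N)/\Gamma_D$. Then $uy=y$ for all $u\in N$, and $S_D=(1+u_0)y$ for any $u_0\in\Z_2^*\setminus N$.

If $N$ contains some $u\equiv3\bmod4$, then $(u-1)y=0$ gives $2y=0$, and so $S_D=0$. Otherwise $-1\notin N$, and the choice $u_0=-1$ gives $S_D=0$ again. \qed

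\section{Dihedral and semidihedral groups}

\begin{thm}\label{dihedral}
The dihedral and semidihedral $2$-groups of order at least $16$ are retract rational.
\end{thm}

We reduce this statement to one about the quotient of a norm-one torus by an involution, which we treat first.

\subsection{A stably rational quotient}
Let $E/\Q$ be a cyclic extension of degree $d$, with norm $\Nm$, and let $\sigma$ generate its Galois group. Consider the torus of dimension $2d-1$
\[T:=\big\{(y_1,y_2)\in(\Res_{E/\Q}\Gm)^2\ \big|\ \Nm(y_1y_2)=1\big\},\]
and let $\tau$ be the involution that exchanges $y_1$ and $y_2$.

The proof below diagonalises a $\sigma$-semilinear map by means of its $d$-th power. This device is the norm map of cyclic base change. Rowen and Saltman \cite{RS} used it to find Galois-stable subfields of division algebras.

\begin{prop}\label{quotient}
The field $\Q(T)^\tau$ is stably rational over $\Q$.
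\end{prop}

\begin{proof}
Let $Z\subset\Res_{E/\Q}\GL_2$ be defined by $\Nm(\det\varphi)=1$. As a variety, $Z$ is the product of $\Res_{E/\Q}\SL_2$ and the norm-one torus of $E/\Q$. Since $E/\Q$ is cyclic, the map $z\mapsto\sigma(z)/z$ identifies the latter with $(\Res_{E/\Q}\Gm)/\Gm$, which is open in a projective space. Hence $Z$ is rational of dimension $4d-1$.

Let $Y\subset T\times(\Res_{E/\Q}\A^1)^2$ be the dense open subset of points $(y_1,y_2,t_1,t_2)$ at which $\Nm(y_1)-\Nm(y_2)$ and $t_1-t_2$ are invertible. It also has dimension $4d-1$. Let $\tau$ act on $Y$ by exchanging the indices $1$ and $2$. Define a morphism $Y\to Z$ by
\[\varphi:=g^{-1}\,\diag(y_1,y_2)\,\sigma(g),\qquad\text{where }g:=\begin{pmatrix}1&t_1\\1&t_2\end{pmatrix}.\]
Here $\sigma$ acts on $E\otimes_\Q R$ through the first factor, for any $\Q$-algebra $R$. This morphism is $\tau$-invariant, and we have
\begin{equation}\label{norm}
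\varphi\,\sigma(\varphi)\cdots\sigma^{d-1}(\varphi)=g^{-1}\,\diag\big(\Nm(y_1),\Nm(y_2)\big)\,g.
\end{equation}

Suppose that two $\Qb$-points $(y,t)$ and $(y',t')$ of $Y$ have the same image $\varphi$. By \eqref{norm}, after applying $\tau$ to one of them if necessary, we have $\Nm(y_i)=\Nm(y_i')$ for $i=1,2$. The matrix $g'g^{-1}\in\GL_2(E\otimes_\Q\Qb)$ then commutes with $\diag(\Nm(y_1),\Nm(y_2))$, so it is diagonal. As $g$ and $g'$ both have first column $(1,1)$, we get $g'=g$. It follows that $y'=y$.

Thus $Y/\tau\to Z$ is injective on $\Qb$-points. Both varieties are geometrically integral of the same dimension, and the characteristic is $0$, so this morphism is birational. Finally, $\Q(Y)^\tau$ is purely transcendental over $\Q(T)^\tau$ by the no-name lemma.
\end{proof}

\subsection{Proof of Theorem \ref{dihedral}}
Let $m\ge8$ be a power of $2$. Put $d:=m/4$, $U:=U_m$ and $\Lambda:=\Lambda_m$, and let $J$ be the quotient of $\Z[U]$ by the subgroup generated by $\sum_{v\in U}[v]$. Recall that $U=\langle5\rangle\times\langle-1\rangle$ and that $5$ has order $d$.

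\begin{lem}\label{ideals}
There are $U$-lattices $I$ and $\Lambda'$ and exact sequences
\[0\longrightarrow J\longrightarrow I\longrightarrow\Z\longrightarrow0,\qquad
0\longrightarrow I\longrightarrow\Lambda\oplus\Lambda'\longrightarrow\Z[U]\longrightarrow0.\]
\end{lem}

\begin{proof}
Write $\gamma:=[5]$ and $c:=[-1]$, and let $I$ be the ideal $(\gamma-5,\,c+1)$ of $\Z[U]$. We have $\Z[U]/I=\Z/(5^d-1)$, and $5^d-1=mm'$ with $m'$ odd. The ideals $\Lambda=I+(m)$ and $\Lambda':=I+(m')$ have sum $\Z[U]$ and intersection $I$. This gives the second sequence.

Let $w:=(\gamma-5)+2(c+1)=\gamma+2c-3$. A complex character $\psi$ of $U$ satisfies $\psi(\gamma)+2\psi(c)=3$ if and only if it is trivial. The annihilator of $w$ is therefore generated by $\sum_v[v]$, so that $\Z[U]w\simeq J$ has rank $2d-1$.

The module $I/\Z[U]w$ is generated by the class of $c+1$. This class is fixed by $c$. It is also fixed by $\gamma$, because $(\gamma-1)(c+1)=w(c+1)$. Hence $I/\Z[U]w$ is a cyclic group with trivial action. As $I$ has rank $2d$, this group is $\Z$.
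\end{proof}

\begin{proof}[Proof of Theorem \ref{dihedral}]
Write $G=\Z/m\rtimes\langle\varepsilon\rangle\subset\Z/m\rtimes U$, with $\varepsilon=-1$ or $\varepsilon=m/2-1$. In both cases $\varepsilon$ has order $2$ and $\varepsilon\equiv3\bmod4$, so $U=\langle5\rangle\times\langle\varepsilon\rangle$. The subfield $E\subset\Q(\zeta_m)$ fixed by $\sigma_\varepsilon$ is thus cyclic of degree $d$ over $\Q$, with Galois group generated by $\sigma_5$.

By \S\ref{cyclotomic}, the field $\Q(W_m)^G$ is the subfield of $\Q(\zeta_m)(\Lambda)$ fixed by $\Gal(\Q(\zeta_m)/\Q)\times\langle\varepsilon\rangle$. By \eqref{actions}, the element $(\sigma_\varepsilon,\varepsilon)$ fixes every monomial, so its fixed field is $E(\Lambda)$. We obtain
\[\Q(W_m)^G=E(\Lambda)^U,\]
where $u\in U$ acts on $E$ by $\sigma_u$ and on $\Lambda$ by multiplication by $[u]$.

The group $U$ acts faithfully on $J$, $I$ and $\Lambda$. By Lemmas \ref{ideals} and \ref{lattices}, the field $E(\Lambda\oplus\Lambda')^U$ is purely transcendental over $E(J)^U$, and it is the function field of a torus over $E(\Lambda)^U$. By Lemma \ref{dense}, it remains to show that $E(J)^U$ is retract rational.

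As a $\langle5\rangle$-module, $\Z[U]$ is free with basis $[1],[\varepsilon]$. Hence $E(J)^{\langle5\rangle}$ is the function field of the torus $T$ attached to $E$. The element $\varepsilon$ acts trivially on $E$ and exchanges the two basis vectors, so it acts on $T$ as $\tau$. Therefore $E(J)^U=\Q(T)^\tau$. This field is stably rational by Proposition \ref{quotient}, hence retract rational.
\end{proof}

\section{Metacyclic groups}

\subsection{Groups of $2$-power order}

\begin{thm}\label{twogroups}
A metacyclic $2$-group is retract rational if and only if it has exponent at most $4$, or is dihedral, or is semidihedral, or is isomorphic to $M_{16}$.
\end{thm}

Besides Theorems \ref{obstruction} and \ref{dihedral}, the proof uses the following known results.
\begin{enumerate}
\item[(A)] A finite group with a quotient isomorphic to $\Z/8$ is not retract rational \cite[Theorem 5.11]{saltman82}, \cite{sonn}.
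\item[(B)] For $n\ge4$, the group $\mathrm H^3_{\mathrm{nr}}(\Q(V)^{Q_{2^n}},\Q/\Z(2))$ contains a non-constant class. This is due to Serre \cite[\S34]{GMS} for $n=4$ and to Lagarde \cite[Theorem 1.1]{lagarde} in general. By \cite[Proposition 2.15]{merkurjev}, it follows that $Q_{2^n}$ is not retract rational.
\item[(C)] Noether's problem over $\Q$ has a positive answer for the abelian $2$-groups of exponent at most $4$ \cite{lenstra}, for the non-abelian groups of order $8$ \cite[Proposition 2.6 and Theorem 2.7]{CHK}, and for the non-abelian groups of order $16$ other than $Q_{16}$ \cite[Theorem 1.3]{kang16}.
\end{enumerate}

\begin{lem}\label{groups}
Let $P$ be a metacyclic $2$-group of exponent at least $8$. Assume that $P$ has no quotient isomorphic to $\Z/8$ and no cyclic subgroup of index at most $2$. Then the images of the rational elements of $P$ do not generate $P^\ab[2]$.
\end{lem}

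\begin{proof}
Write $P=\langle a,b\rangle$, where $\langle a\rangle$ is normal of order $m$ and $bab^{-1}=a^u$. By assumption, the cyclic group $P/\langle a\rangle$ has order exactly $4$, and $P$ has no element of order $2m$. So $m$ is the exponent of $P$, and $m\ge8$. The derived subgroup of $P$ is $\langle a^{u-1}\rangle$.

Let $g\in P$ be rational. Its image in $P/\langle a\rangle$ has order at most $2$, so $g=a^ib^{2j}$ for some integers $i$ and $j$. Its image in $Q:=P/\langle a^8\rangle$ is rational as well. In $Q$, the element $a$ has order $8$, and $b^2$ is central because $u^2\equiv1\bmod8$.

Suppose first that $u\equiv3\bmod4$. The derived subgroup of $P$ is then $\langle a^2\rangle$. The element $b^4\in\langle a\rangle$ commutes with $b$, so it lies in $\langle a^{m/2}\rangle$. Hence $b^8=1$ and $P^\ab=\langle\bar a\rangle\oplus\langle\bar b\rangle\simeq\Z/2\oplus\Z/4$. In $Q$, the conjugates of $g$ are $a^ib^{2j}$ and $a^{ui}b^{2j}$, whereas $g^5=a^{5i}b^{2j}$. So $5i$ is congruent to $i$ or to $ui$ modulo $8$, which forces $i$ to be even. The images of the rational elements thus lie in $\langle2\bar b\rangle$, and this subgroup does not contain $\bar a$.

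Suppose now that $u\equiv1\bmod4$. As $P^\ab$ has exponent at most $4$, the derived subgroup of $P$ is $\langle a^4\rangle$. So $P^\ab$ has order $16$, and $P^\ab=\langle\bar a\rangle\oplus\langle\bar b\rangle\simeq\Z/4\oplus\Z/4$. The inverse image of $P^\ab[2]$ in $Q$ is the central subgroup $C:=\langle a^2,b^2\rangle$. Squaring is an endomorphism of $C$ which kills $a^4$ but not $a^2$. It therefore induces a non-trivial homomorphism from $P^\ab[2]=C/\langle a^4\rangle$ to $C$. The image of $g$ in $Q$ lies in $C$ and is conjugate to its inverse, so its square is trivial. Hence $\bar g$ lies in the kernel of this homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twogroups}]
A metacyclic $2$-group of exponent at most $4$ has order at most $16$ and is not $Q_{16}$. These groups and $M_{16}$ are retract rational by (C). The dihedral and semidihedral groups of order at least $16$ are retract rational by Theorem \ref{dihedral}.

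Conversely, let $P$ be a retract rational metacyclic $2$-group of exponent at least $8$. By (A), it has no quotient isomorphic to $\Z/8$; in particular it is not abelian. By Theorem \ref{obstruction} and Lemma \ref{groups}, it has a cyclic subgroup of index $2$. It is therefore dihedral, semidihedral, generalised quaternion or modular, of order at least $16$ \cite[Chapter 5, Theorem 4.4]{gorenstein}. The generalised quaternion groups are excluded by (B). The group $M_{2m}$ has abelianisation $\Z/(m/2)\oplus\Z/2$, so it is excluded by (A) unless $m=8$.
\end{proof}

\begin{rmk}
In order $32$, Lemma \ref{groups} applies to the groups $\Z/8\rtimes\Z/4$ with $u=3,5,7$, and to the non-split group $\langle a,b\mid a^8=1,\ b^4=a^4,\ bab^{-1}=a^{-1}\rangle$. The first three are fibre products over $\Z/2$ of $\Z/4$ with the semidihedral, modular and dihedral groups of order $16$. Noether's problem over $\Q$ has a positive answer for each of these factors.
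\end{rmk}

\subsection{Groups of arbitrary order}

\begin{thm}\label{general}
Let $G$ be a finite group with a cyclic normal subgroup $A$ such that $G/A$ is cyclic. Let $B$ be the largest subgroup of odd order of $A$, and let $P$ be a $2$-Sylow subgroup of $G$. If $G$ is retract rational, then $P$ is one of the groups listed in Theorem \ref{twogroups}. The converse holds if $B$ has a complement in $G$.
\end{thm}

\begin{proof}
In $G/B$, consider the inverse images of the $2$-primary part and of the odd part of $G/A$. Both are normal, and the first is the isomorphic image of $P$. The second centralises $A/B$, because the automorphism group of a cyclic $2$-group is a $2$-group. It is thus abelian, of the form $(A/B)\times C$ with $C$ cyclic of odd order. The subgroup $C$ is normal in $G/B$, and so $G/B\simeq P\times C$.

In particular $P$ is metacyclic and has a normal complement in $G$. The first assertion now follows from Proposition \ref{semidirect}, (i) and Theorem \ref{twogroups}. If $B$ has a complement, then $G\simeq B\rtimes(C\times P)$. The converse follows from Theorem \ref{twogroups} and two applications of Proposition \ref{semidirect}, (ii).
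\end{proof}

\begin{cor}\label{split}
Let $G=\Z/m\rtimes\Z/n$, where a generator of $\Z/n$ acts by multiplication by $u$. Let $2^r$ and $2^s$ be the largest powers of $2$ dividing $m$ and $n$ respectively. Then $G$ is retract rational if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $r\le2$ and $s\le2$;
\item[(ii)] $r\ge3$, $s=1$ and $u\equiv-1\bmod2^{r-1}$;
\item[(iii)] $r=3$, $s=1$ and $u\equiv5\bmod8$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{general}, we must decide when $P=\Z/2^r\rtimes\Z/2^s$ is in the list of Theorem \ref{twogroups}. It has exponent at most $4$ exactly in case (i). If $s\ge3$, or if $r\ge3$ and $s=0$, then $P$ maps onto $\Z/8$ and is not in the list. If $r\ge3$ and $s=2$, then $P$ has order at least $32$ and maps onto $\Z/4$, so it is not in the list either.

Finally, let $r\ge3$ and $s=1$. Then $u^2\equiv1\bmod2^r$, and the involution of $\Z/n$ acts on $\Z/2^r$ by $u^{n/2}=u$. The group $P$ is dihedral or semidihedral exactly in case (ii), and it is $M_{16}$ exactly in case (iii).
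\end{proof}

\end{document}
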